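\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0pt,topsep=2pt}

\DeclareMathOperator{\Rd}{\overline{Rd}}
\DeclareMathOperator{\ud}{\overline{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp bounds on the density of\\ monochromatic infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

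\begin{document}
\maketitle

\begin{abstract}
Corsten, DeBiasio and McKenney proved that every 2-coloring of $K_\N$ contains a monochromatic copy of each (one-way) locally finite $k$-partite infinite graph with upper density at least $1/(2k-2)$. They asked whether this can be improved, and whether the Burr--Erd\H{o}s conjecture on degenerate graphs has an infinite analogue.

We answer both questions. The best constant in their theorem is $1/\max\{k,2k-4\}$. If local finiteness is weakened to having no finite dominating set, then the best constant is $1/(4k-4)$ for $k$-colorable graphs and $1/(2d)$ for $d$-degenerate graphs. For arbitrary $d$-degenerate graphs the best constant is positive for every $d$, and it equals $2^{-d}$ for all sufficiently large $d$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, every $r$-coloring of the edges of $K_\N$ contains a monochromatic copy of every countable graph $G$. A quantitative question arises when we ask how much of $\N$ such a copy can occupy. The \emph{upper density} of $A\subseteq\N$ is $\ud(A)=\limsup_n|A\cap[n]|/n$. For a coloring $\varphi$, let $\Rd_\varphi(G)$ be the supremum of the upper densities of the vertex sets of monochromatic copies of $G$. The \emph{Ramsey upper density} $\Rd_r(G)$ is the infimum of $\Rd_\varphi(G)$ over all $r$-colorings, and $\Rd=\Rd_2$.

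Erd\H{o}s and Galvin \cite{EG} introduced this problem for the infinite path, whose Ramsey upper density was eventually shown to be $(12+\sqrt8)/17$ in \cite{CDLL}. General graphs were studied by DeBiasio and McKenney \cite{DM}, by Lamaison \cite{Lam}, and by Corsten, DeBiasio and McKenney \cite{CDM}. In this paper we determine the optimal constants for several of the classes considered in \cite{CDM}.

\subsection{Graphs of bounded chromatic number}

An infinite graph is \emph{one-way $k$-locally finite} if its vertices can be split into independent sets $V_1,\dots,V_k$, with $V_1$ infinite, so that for $i<j$ each vertex of $V_j$ has finitely many neighbors in $V_i$. Every locally finite $k$-colorable graph is of this kind. For such graphs, \cite[Theorem 1.2]{CDM} states that
\begin{equation}\label{eq:old}
\Rd(G)\ge\frac1{2k-2}\qquad\text{and}\qquad
\Rd_r(G)\ge\Bigg(\sum_{i=0}^{r(k-2)+1}(r-1)^i\Bigg)^{-1}\quad(r,k\ge3).
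\end{equation}
Lamaison \cite{Lam} independently obtained the first bound for locally finite graphs. Improving \eqref{eq:old} is Problem 10.1 of \cite{CDM}. Our first theorem gives the exact answer for two colors.

\begin{theorem}\label{thm:lf}
Let $k\ge2$ and let $G$ be one-way $k$-locally finite.
\begin{enumerate}[(i)]
\item $\Rd(G)\ge 1/\max\{k,2k-4\}$. Equality holds for some connected, locally finite graph of chromatic number $k$.
\item If $r,k\ge3$, then $\Rd_r(G)\ge\big(r\sum_{i=0}^{(r-1)(k-2)+1}(r-1)^i\big)^{-1}$.
\end{enumerate}
\end{theorem}

Part (ii) improves \eqref{eq:old} for $k\ge4$, by a factor of at least $(r-1)^{k-2}/r$.

A graph is \emph{$0$-ruled} if it has no finite dominating set. This is much weaker than one-way local finiteness, since all degrees may be infinite. Problem 10.3 of \cite{CDM} asks whether a $0$-ruled graph of finite chromatic number, and in particular the bipartite Rado graph $\CR_2$, can have Ramsey upper density $0$. We show that it cannot.

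\begin{theorem}\label{thm:chi}
Let $k\ge2$. If $G$ is $0$-ruled and $\chi(G)\le k$, then $\Rd(G)\ge 1/(4k-4)$. Equality holds for the $k$-partite Rado graph $\CR_k$; in particular $\Rd(\CR_2)=1/4$.
\end{theorem}

\subsection{Graphs of bounded degeneracy}

A graph is \emph{$d$-degenerate} if its vertices can be enumerated so that each has at most $d$ earlier neighbors. Burr and Erd\H{o}s \cite{BE} conjectured that finite $d$-degenerate graphs have Ramsey numbers linear in their order. Lee \cite{Lee} proved this, and Chen and Lin \cite{CL} recently obtained a single-exponential dependence on $d$. The infinite analogue is the following.

\begin{problem}[{\cite[Problem 1.5]{CDM}}]\label{prob:BE}
Is there, for each $d$, a constant $c(d)>0$ such that every infinite $d$-degenerate graph satisfies $\Rd(G)\ge c(d)$?
\end{problem}

For $d=1$ the optimal constant is $1/2$ \cite[Theorem 1.13]{CDM}. The $0$-ruled case was singled out in \cite[Conjecture 10.2]{CDM}, and DeBiasio and Gy\'arf\'as \cite{DG} confirmed it for a special family of colorings. To our knowledge it was open for every $d\ge2$, even with a constant depending on $G$. We settle this case exactly.

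\begin{theorem}\label{thm:deg0}
Let $d\ge1$. If $G$ is $0$-ruled and $d$-degenerate, then $\Rd(G)\ge1/(2d)$, and this is best possible.
\end{theorem}

Finite dominating sets force an exponential loss, since $\Rd(K_{d,\N})\le2^{-d}$. Our main result says that for large $d$ no $d$-degenerate graph is worse than $K_{d,\N}$.

\begin{theorem}\label{thm:deg}
There is an absolute constant $d_0$ such that every infinite $d$-degenerate graph $G$ satisfies $\Rd(G)\ge2^{-\max\{d,d_0\}}$. This is best possible for all $d\ge d_0$.
\end{theorem}

So the answer to Problem \ref{prob:BE} is yes for every $d$. We do not determine the optimal constant for $2\le d<d_0$. The same proof gives the following.

\begin{corollary}\label{cor:ruled}
If $\chi(G)\le k$ and $G-T$ is $0$-ruled for a finite set $T$, then $\Rd(G)\ge2^{-|T|-\max\{k,d_0\}}$.
\end{corollary}

When such a set $T$ exists, it was known that each coloring contains a monochromatic copy of positive upper density \cite[Theorem 1.6]{CDM}, with no bound uniform in the coloring. Connected graphs of infinite chromatic number have $\Rd(G)=0$ \cite[Example 2.4]{CDM}. Thus a connected graph with such a set $T$ has $\Rd(G)>0$ if and only if $\chi(G)<\infty$.

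\subsection{Overview}

Section \ref{sec:ex} contains the upper bounds. Section \ref{sec:emb} gives an embedding lemma, and Section \ref{sec:lf} deduces Theorem \ref{thm:lf}. These two sections refine the ultrafilter arguments of \cite{CDM}; see also \cite{ESSS}.

The main new tool is in Section \ref{sec:red}. It was observed in \cite{CDM,DG} that certain colorings of $K_\N$ are described by 2-colored complete digraphs with loops. We show that \emph{every} coloring is controlled by such a digraph, provided that its vertices form a probability space and its arcs are colored fractionally. The construction is related to graph limits \cite{LS}, and Fatou's lemma is used to select ultrafilters in a similar spirit in \cite{MRR}. We prove Theorems \ref{thm:chi} and \ref{thm:deg0} in Section \ref{sec:zero}, and Theorem \ref{thm:deg} in Section \ref{sec:deg}. The idea of looking for a blue clique among red loops appears in \cite{DG} and in Conlon's work on books \cite{Con}, from which we also take an inequality.

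\subsection{Notation}

Graphs are countably infinite unless stated otherwise, and ultrafilters are non-principal ultrafilters on $\N$. We write $N_c(x)$ for the neighborhood of $x$ in color $c$. With two colors, these are red ($R$) and blue ($B$), and $\bar c$ is the color other than $c$. Once $G$ and the coloring $\varphi$ are fixed, we write $\theta=\Rd_\varphi(G)$.

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:L}
For every $k\ge2$ there is a connected, locally finite graph $L_k$ of chromatic number $k$ with $\Rd(L_k)\le1/\max\{k,2k-4\}$.
\end{example}

\begin{proof}
Let $m_1=1$ and $m_{n+1}=nk(m_1+\dots+m_n)$. Take disjoint sets $V_{i,n}$ of size $m_n$, for $i\in[k]$ and $n\ge1$. Join $V_{i,n}$ completely to $V_{j,n'}$ when $i\ne j$ and $|n-n'|\le1$. Call $\bigcup_iV_{i,n}$ the $n$th \emph{layer}. Layers $n$ and $n+1$ together form the $n$th \emph{block}, which is complete $k$-partite.

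Let $(a,b)$ be $(1,1)$ if $k=2$, $(2,1)$ if $k=3$, and $(k-2,k-2)$ if $k\ge4$. Split $\N$ into residue classes $A_1,\dots,A_a,B_1,\dots,B_b$ modulo $a+b=\max\{k,2k-4\}$, and let $A=\bigcup A_i$ and $B=\bigcup B_i$. Make each $A_i$ a red clique and color the other edges in $A$ blue. Make each $B_i$ a blue clique and color the other edges in $B$ red. An edge between $A$ and $B$ is red exactly when its smaller end is in $A$.

Consider a red copy of $L_k$. Since $B$ has no red $K_{b+1}$, at least $k-b\ge1$ parts of each block lie entirely in $A$. So a vertex $x\in B$ of layer $n$ has at least $m_{n+1}$ red neighbors in $A$, and hence $x>m_{n+1}$. Given $N$, let $n$ be maximal with $m_{n+1}<N$. The copy has at most $k(m_1+\dots+m_n)<N/n$ vertices in $B\cap[N]$, so it meets $B$ in a set of density $0$.

The rest of the copy lies in a single $A_i$. This is trivial if $a=1$. Otherwise $k-b\ge2$, so the vertices of each block in $A$ induce a connected graph, and consecutive blocks share a vertex in $A$. Thus the copy has upper density at most $1/(a+b)$. The same argument applies to blue copies, because $k-a\ge1$, and either $b=1$ or $k-a\ge2$.
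\end{proof}

Let $\CR_k$ be the random $k$-partite graph with infinite parts $V_1,\dots,V_k$ and edge probability $1/2$. We use only two of its almost sure properties: it is $0$-ruled, and every finite set disjoint from $V_i$ has infinitely many common neighbors in $V_i$. The bipartite Rado graph of \cite{CDM} has both.

\begin{example}\label{ex:Rado}
$\Rd(\CR_k)\le1/(4k-4)$ for every $k\ge2$.
\end{example}

\begin{proof}
Take disjoint sets $A_1,\dots,A_{k-1},B_1,\dots,B_{k-1}$ of $2p+1$ indices each, with unions $A$ and $B$. Define a coloring $\gamma$ of ordered pairs of indices as follows. Within $A_i$, the loops and the arcs of a regular tournament are red. All other pairs in $A\times A$ are blue. On $B\times B$ do the same with the colors exchanged. Color $A\times B$ red and $B\times A$ blue. Now split $\N$ into residue classes $X_j$, one for each index, and give $xy$ the color $\gamma(h,j)$ when $x<y$, $x\in X_h$ and $y\in X_j$.

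By symmetry it suffices to consider a red copy of $\CR_k$. There are finitely many classes, so for each $i$ there is an index $j_i$ such that every finite set of vertices of the copy outside $V_i$ has infinitely many common neighbors in $V_i\cap X_{j_i}$. Hence $\gamma(h,j_i)$ is red whenever $X_h$ contains a vertex of the copy outside $V_i$. In particular $\gamma(j_i,j_\ell)$ is red for all $i\ne\ell$.

If some $j_i$ were in $B$, then $j_1,\dots,j_k$ would lie in $k$ different sets $B_\ell$, which is impossible. So they all lie in $A$, and therefore they all equal one index $j$. The copy then meets only the $p+1$ classes $X_h$ with $\gamma(h,j)$ red. Its upper density is at most $\frac{p+1}{(2k-2)(2p+1)}$, and we let $p\to\infty$.
\end{proof}

The two remaining upper bounds are known.

\begin{example}[{\cite[Propositions 2.14, 6.3 and 6.4]{CDM}}]\label{ex:known}
For every $d\ge1$, the $d$-degenerate graph $K_{d,\N}$ satisfies $\Rd(K_{d,\N})\le2^{-d}$, and there is a $0$-ruled $d$-degenerate graph $H_d$ with $\Rd(H_d)\le1/(2d)$.
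\end{example}

\section{Ultrafilters and embedding}\label{sec:emb}

Fix a finite coloring of $K_\N$. For an ultrafilter $\U$, let $N_c(\U)=\{x:N_c(x)\in\U\}$. As $c$ varies, these sets partition $\N$. Write $\U\to_c\V$ if $N_c(\V)\in\U$. The unique color $c$ with $\U\to_c\U$ is the \emph{loop color} of $\U$.

\begin{definition}
A \emph{layout} $(<,S,T,I)$ of $G$ consists of an enumeration $<$ of $V(G)$, a finite initial segment $S$, a set $T\subseteq S$, and an infinite set $I=\{v_1<v_2<\cdots\}$ disjoint from $S$, such that each $v_n$ has no neighbor in $(S\cup\{u:u\le v_{n-1}\})\sm T$. (For $n=1$ this set is $S\sm T$.)
\end{definition}

If $G-T$ is $0$-ruled, then for any $<$ and any finite initial segment $S\supseteq T$ we can choose $I$ greedily. We may always replace $I$ by an infinite subset. Note that $I$ is independent, and that \emph{each vertex outside $T$ has at most one later neighbor in $I$}.

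The vertices of $I$ will be used to cover a dense set, and all other vertices will be placed using ultrafilters. Let $\psi$ assign to each vertex of $G-I$ one of finitely many ultrafilters, so that
\begin{equation}\label{eq:hom}
\psi(u)\to_c\psi(w)\quad\text{for every edge $uw$ of $G-I$ with $u<w$.}
\end{equation}
A partial embedding $f$ of $G$ in color $c$ is \emph{good} if $f(u)\in N_c(\psi(w))$ whenever $u$ is embedded and $w\notin I$ is a neighbor of $u$ which is not yet embedded.

\begin{lemma}\label{lem:emb}
Let $f$ be good, with finite domain.
\begin{enumerate}[(i)]
\item Let $w$ be the first vertex of $G-I$ not yet embedded, and suppose that no later vertex of $G-I$ or later neighbor of $w$ in $I$ is embedded, except possibly for vertices of $I$. Suppose also that if $w$ has a neighbor in $I$ which is not yet embedded, then no condition is imposed on that edge at this stage. Then the set of images of $w$ which keep $f$ good belongs to $\psi(w)$.
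\item Suppose that $f$ has domain $S$. For each $v\in I$, let $Y_v$ be an infinite set with
\[Y_v\subseteq\bigcap_{u\in T}N_c(f(u))\ \cap\bigcap_{w\in N(v)\sm T}N_c(\psi(w)).\]
Then $f$ extends to an embedding of $G$ in color $c$ which covers every set that equals $Y_v$ for infinitely many $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image of $w$ must be unused, must lie in $N_c(f(u))$ for each embedded neighbor $u$, and must lie in $N_c(\psi(w'))$ for each unembedded neighbor $w'\notin I$. These are finitely many sets. Each belongs to $\psi(w)$, by goodness and \eqref{eq:hom}.

(ii) For $n=1,2,\dots$, first map $v_n$ to the least unused element of $Y_{v_n}$. Then embed the remaining vertices before $v_n$, in order, using (i). When $v_n$ is embedded, all its embedded neighbors lie in $T$, so the condition on $Y_{v_n}$ keeps $f$ good. Taking least elements ensures the covering property.
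\end{proof}

\section{One-way locally finite graphs}\label{sec:lf}

Let $G$ be one-way $k$-locally finite, with parts $V_1,\dots,V_k$.

\begin{lemma}\label{lem:trans}
If $\U_2,\dots,\U_k$ are ultrafilters with $\U_i\to_c\U_j$ for all $i<j$, then $Y=\bigcap_{j=2}^kN_c(\U_j)$ satisfies $\ud(Y)\le\theta$. In particular, $\ud(N_c(\U))\le\theta$ if $\U$ has loop color $c$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is infinite. Let $\U_1$ be an ultrafilter containing $Y$. Direct each edge of $G$ towards its end in the part of larger index. Every vertex has finitely many ancestors, so there is an enumeration in which all edges go forwards. Every vertex has finitely many neighbors in $V_1$, so there is a layout with $S=T=\emptyset$ and $I\subseteq V_1$. Apply Lemma \ref{lem:emb} with $\psi=\U_j$ on $V_j\sm I$ and $Y_v=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lf}]
(i) Let $X_0=\N$. While $X_{i-1}$ is infinite, choose an ultrafilter $\U_i\ni X_{i-1}$, let $c_i$ be its loop color, and put $X_i=X_{i-1}\sm N_{c_i}(\U_i)$. Then $\U_j\to_{\bar c_i}\U_i$ for $j>i$.

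If $X_i$ is finite for some $i\le2k-4$, then at most $2k-4$ sets of upper density at most $\theta$ cover a cofinite set. So $\theta\ge1/(2k-4)$.

Otherwise $\U_1,\dots,\U_{2k-3}$ are defined, and $k-1$ of them have the same loop color, say red. List these in reverse order as $\V_2,\dots,\V_k$, so that $\V_i\to_B\V_j$ for $i<j$. The $k$ sets $N_R(\V_2),\dots,N_R(\V_k)$ and $\bigcap_jN_B(\V_j)$ cover $\N$. Each has upper density at most $\theta$ by Lemma \ref{lem:trans}, so $\theta\ge1/k$. Example \ref{ex:L} gives equality.

(ii) Fix a color $c$. We define sets $X_w$, indexed by words $w$ in the other $r-1$ colors, starting from $X_\emptyset=\N$. If some letter occurs $k-1$ times in $w$, we stop at $w$. If not, and $X_w$ belongs to no ultrafilter of loop color $c$, we call $X_w$ \emph{dead} and stop. Otherwise we choose such an ultrafilter $\U_w$, set aside $X_w\cap N_c(\U_w)$, and put $X_{wa}=X_w\cap N_a(\U_w)$ for each $a\ne c$.

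Each set put aside has upper density at most $\theta$. So does $X_w$ when a letter $a$ occurs $k-1$ times in $w$: apply Lemma \ref{lem:trans} in color $a$ to the ultrafilters $\U_{w'}$ for which $w'a$ is a prefix of $w$, taken in reverse order. There are at most $M=\sum_{i=0}^{(r-1)(k-2)+1}(r-1)^i$ words. Hence the union $D_c$ of the dead sets satisfies $\ud(\N\sm D_c)\le M\theta$.

No ultrafilter of loop color $c$ contains $D_c$. So no ultrafilter contains $\bigcap_cD_c$, and this set is finite. It follows that $rM\theta\ge1$.
\end{proof}

\section{A reduced digraph}\label{sec:red}

From now on there are two colors. In the next statement, think of $W_c(y,z)$ as the density of color $c$ on the arc from $y$ to $z$, and of $Z_c$ as the set of points with a loop of color $c$. The functions $W_c$ need not be symmetric.

\begin{proposition}\label{prop:red}
For every $2$-coloring $\varphi$ of $K_\N$ there are a probability space $(Z,\mu)$, a measurable partition $Z=Z_R\cup Z_B$, and measurable functions $W_R,W_B:Z^2\to[0,1]$ with $W_R+W_B=1$, such that for every $m$, almost every $(z_1,\dots,z_m)\in Z^m$ has the following property.

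Let $c$ be a color. Let $D$ be the digraph on $[m]$ with an arc $(i,j)$, $i\neq j$, when $W_c(z_i,z_j)>0$, and with a loop $(i,i)$ when $z_i\in Z_c$. Let $(<,S,T,I)$ be a layout of a graph $G$, let $\psi_0:T\to[m]$, and let $\CJ$ be a family of subsets of $[m]$. Suppose that for every choice of sets $J_v\in\CJ$ $(v\in I)$, the map $\psi_0$ extends to $\psi:V(G)\sm I\to[m]$ so that
\begin{enumerate}[(i)]
\item $(\psi(u),\psi(w))$ is an arc of $D$ for every edge $uw$ of $G-I$ with $u<w$, and
\item $\psi(w)\in J_v$ for every $v\in I$ and $w\in N(v)\sm T$.
\end{enumerate}
Let $K_y\subseteq[m]$ contain each $j$ independently with probability $W_c(y,z_j)$, and let $\pi(y)$ be the probability that $K_y$ contains a member of $\CJ$. Then
\begin{equation}\label{eq:master}
\Rd_\varphi(G)\ge\int\pi(y)\prod_{u\in T}W_c(z_{\psi_0(u)},y)\,d\mu(y).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{The space.} Let $\Omega=\{R,B\}^\N$ with the product topology. For $x\in\N$ define $\tau(x)\in\Omega$ by $\tau(x)(u)=\varphi(ux)$ for $u\ne x$ and $\tau(x)(x)=R$. Choose $n_1<n_2<\cdots$ so that the distribution of $\tau(x)$, for $x$ uniform in $[n_\ell]$, converges weakly to a measure $\nu$.

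Let $\Gamma$ be the set of $[0,1]$-valued elements of $L^2(\nu)$. In the weak topology it is compact and metrizable. Let $g_x\in\Gamma$ be the indicator of $\{\omega:\omega(x)=R\}$, and put $\zeta(x)=(\tau(x),g_x)$. After passing to a subsequence of $(n_\ell)$, the distribution of $\zeta(x)$ converges weakly to a measure $\mu$ on $\Omega\times\Gamma$ with first marginal $\nu$. Let $Z$ be the support of $\mu$.

For $z=(\omega,g)$ and $z'=(\omega',g')$ in $\Omega\times\Gamma$, put $W_R(z,z')=g(\omega')$ and $W_B=1-W_R$. Here we represent $g$ by the $\limsup$ of its conditional expectations on the first $n$ coordinates (taken to be $0$ on null cylinders). This is a representative of $g$ by martingale convergence, and it makes $W_R$ jointly Borel. By construction:
\begin{enumerate}[(W1)]
\item the map $z\mapsto W_c(z,\cdot)$ is continuous into $L^2(\mu)$ with the weak topology;
\item for each $x\in\N$, we have $W_c(\zeta(x),z')=\mathbf 1[\omega'(x)=c]$ for almost every $z'$.
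\end{enumerate}
Each $z=(\omega,g)\in Z$ is the limit of $\zeta(x)$ along an infinite set of integers $x$. Put $z$ in $Z_R$ if this set can be chosen inside $\{x:\omega(x)=R\}$, and in $Z_B$ otherwise. These sets are Borel, and each $z\in Z_c$ is such a limit along a subset of $\{x:\omega(x)=c\}$.

We shall use the following fact twice.
\begin{equation}\label{eq:fatou}
\text{If $0\le F_n\le1$ and $F_n\to F$ weakly in $L^2$, then $\limsup F_n\ge F$ almost everywhere.}
\end{equation}
Indeed, Fatou's lemma gives $\int_EF=\lim\int_EF_n\le\int_E\limsup F_n$ for every measurable $E$. Below we write $z_j=(\omega_j,g^j)$.

\medskip\noindent
\textbf{Claim 1.} \emph{For almost every $(z_1,\dots,z_m)$ and each $c$, there are ultrafilters $\U_1,\dots,\U_m$ such that $\zeta$ converges to $z_i$ along $\U_i$, $N_c(\U_i)=\{x:\omega_i(x)=c\}$, and $\U_i\to_c\U_j$ for every arc $(i,j)$ of $D$.}

Fix $i$, a set $E\subseteq[m]\sm\{i\}$, and $z_i\in Z_{c'}$. Take $x_1<x_2<\cdots$ with $\zeta(x_n)\to z_i$ and $\omega_i(x_n)=c'$. By (W1) and (W2), tested against product functions,
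\[\prod_{j\in E}\mathbf 1[\omega_j(x_n)=c]\longrightarrow\prod_{j\in E}W_c(z_i,z_j)\]
weakly as functions of $(z_j)_{j\ne i}$. By \eqref{eq:fatou}, almost everywhere that the limit is positive, there is an infinite set of integers $x$ along which $\zeta(x)\to z_i$, $\omega_i(x)=c'$, and $\omega_j(x)=c$ for all $j\in E$. The existence of such a set is a Borel condition on $(z_1,\dots,z_m)$. By Fubini's theorem, for almost every tuple it holds for all $i$ and $E$ with positive limit.

Take $E=\{j\neq i:W_c(z_i,z_j)>0\}$, and let $\U_i$ contain the resulting set. Since $\tau$ converges to $\omega_i$ along $\U_i$, we have $N_c(\U_i)=\{x:\omega_i(x)=c\}$. The claim follows.

\medskip\noindent
\textbf{Claim 2.} \emph{For almost every $(z_1,\dots,z_m)$, every color $c$, every clopen $A\subseteq\Omega$ and every family $\mathcal K$ of subsets of $[m]$,}
\[\ud\big(\{x:\tau(x)\in A,\ \{j:\omega_j(x)=c\}\in\mathcal K\}\big)\ge\int_{y\in A\times\Gamma}\Pr(K_y\in\mathcal K)\,d\mu(y).\]

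There are countably many choices of $c,A,\mathcal K$, so fix one. Let $F_\ell(z_1,\dots,z_m)$ be the proportion of $[n_\ell]$ lying in the set on the left, and let $F(z_1,\dots,z_m)$ be the right side. For bounded measurable $h_1,\dots,h_m$, define
\[\Phi(y)=\mathbf 1_{A\times\Gamma}(y)\sum_{K\in\mathcal K}\ \prod_{j\in K}\langle W_c(y,\cdot),h_j\rangle\prod_{j\notin K}\langle W_{\bar c}(y,\cdot),h_j\rangle .\]
This function is continuous by (W1). Using (W2),
\[\langle F_\ell,h_1\otimes\dots\otimes h_m\rangle=\frac1{n_\ell}\sum_{x\le n_\ell}\Phi(\zeta(x))\longrightarrow\int\Phi\,d\mu=\langle F,h_1\otimes\dots\otimes h_m\rangle .\]
So $F_\ell\to F$ weakly, and \eqref{eq:fatou} proves the claim.

\medskip\noindent
\textbf{The embedding.} Fix a tuple satisfying both claims. Put $\pi_J(y)=\prod_{j\in J}W_c(y,z_j)$ and $P(y)=\prod_{u\in T}W_c(z_{\psi_0(u)},y)$. Deleting from $\CJ$ the sets $J$ with $\int\pi_JP\,d\mu=0$ does not change \eqref{eq:master}. So assume that all these integrals are positive, and that $\CJ\ne\emptyset$. Choose the sets $J_v$ so that each member of $\CJ$ occurs infinitely often, and take the corresponding $\psi$. By Claim 1, the map $w\mapsto\U_{\psi(w)}$ satisfies \eqref{eq:hom}.

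Embed $S$ in order by Lemma \ref{lem:emb}(i). When $u\in T$ is embedded, $\zeta(f(u))$ can be taken arbitrarily close to $z_{\psi_0(u)}$. By (W1), we can therefore replace the factors $W_c(z_{\psi_0(u)},\cdot)$ of $P$ by $W_c(\zeta(f(u)),\cdot)$, one at a time, while changing the finitely many integrals $\int\pi P$ and $\int\pi_JP$ as little as we wish. By (W2), the new product is the indicator of $A\times\Gamma$, where $A=\{\omega:\omega(f(u))=c\text{ for all }u\in T\}$.

For $J\in\CJ$ let
\[Y_J=\bigcap_{u\in T}N_c(f(u))\cap\bigcap_{j\in J}N_c(\U_j).\]
Up to finitely many elements, this is $\{x:\tau(x)\in A,\ \omega_j(x)=c\text{ for all }j\in J\}$. By Claim 2, each $Y_J$ is infinite, and $\ud(\bigcup_JY_J)\ge\int\pi P\,d\mu-\ep$, where $\ep>0$ is as small as we wish. Lemma \ref{lem:emb}(ii), with $Y_v=Y_{J_v}$, gives a copy of $G$ covering $\bigcup_JY_J$.
\end{proof}

In the rest of the paper we apply Proposition \ref{prop:red} to the given coloring and assume, by symmetry, that $\mu(Z_R)\ge1/2$. Random points of a set are independent and distributed according to the normalized restriction of $\mu$. A tuple $(z_1,\dots,z_m)$ is a \emph{$c$-clique} if $W_c(z_i,z_j)>0$ for all $i\ne j$.

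\section{Graphs with no finite dominating set}\label{sec:zero}

Let $G$ be $0$-ruled. We use layouts with $S=T=\emptyset$. Taking $m=1$ and $\CJ=\{\{1\}\}$ in Proposition \ref{prop:red} gives
\begin{equation}\label{eq:loop}
\int W_R(y,z)\,d\mu(y)\le\theta\qquad\text{for almost every }z\in Z_R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
Fix a proper coloring $\psi:V(G)\to[k]$. After shrinking $I$, we may assume that $\psi=k$ on $I$.

Suppose that the blue cliques have positive measure in $Z_R^k$. Proposition \ref{prop:red} with $\CJ=\{[k-1]\}$, together with \eqref{eq:loop}, shows that for almost every such clique
\[\theta\ge\int\prod_{j<k}W_B(y,z_j)\,d\mu(y)\ge1-\sum_{j<k}\int W_R(y,z_j)\,d\mu(y)\ge1-(k-1)\theta.\]
So $\theta\ge1/k\ge1/(4k-4)$.

Otherwise, $m$ random points of $Z_R$ almost surely contain no blue clique of size $k$. Apply Tur\'an's theorem, take expectations, and let $m\to\infty$. We find that at least a $1/(k-1)$ fraction of the pairs $(y,z)\in Z_R^2$ have $W_R(y,z)=1$ or $W_R(z,y)=1$. So the average of $W_R$ on $Z_R^2$ is at least $1/(2k-2)$. Averaging \eqref{eq:loop} over $z$ gives $\theta\ge\mu(Z_R)/(2k-2)\ge1/(4k-4)$. Example \ref{ex:Rado} gives equality.
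\end{proof}

For degenerate graphs, the blue clique can be replaced by any set of points in which few arcs are entirely red. We find the right set as an equilibrium of a game.

\begin{proof}[Proof of Theorem \ref{thm:deg0}]
Sharpness is Example \ref{ex:known}, and the case $d=1$ is \cite[Theorem 1.13]{CDM}. Let $d\ge2$, and take a layout whose enumeration witnesses the degeneracy. Suppose that $\theta+\ep<1/(2d)$ for some $\ep>0$, and put $a=\mu(Z_R)$.

Choose random points $z_1,\dots,z_m\in Z_R$. Let $M_{ij}=1$ if $i=j$ or $W_R(z_i,z_j)=1$, and $M_{ij}=0$ otherwise. For large $m$, Hoeffding's inequality and a union bound allow us to fix points satisfying Proposition \ref{prop:red}, \eqref{eq:loop}, and
\begin{equation}\label{eq:sample}
\frac1m\sum_iM_{ij}\le\frac1a\int_{Z_R}W_R(y,z_j)\,d\mu(y)+\ep\qquad\text{for all }j.
\end{equation}
Every finite symmetric game has a symmetric equilibrium \cite{Nash}. For the payoff matrix $-M$, this gives a probability vector $p$ on $[m]$ and a number $\kappa$ such that $(Mp)_i\ge\kappa$ for all $i$, with equality when $p_i>0$. Put $h(y)=\sum_jp_jW_R(y,z_j)$. By \eqref{eq:loop} and \eqref{eq:sample},
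\begin{equation}\label{eq:h}
\int h\,d\mu\le\theta\qquad\text{and}\qquad\int_{Z_R}h\,d\mu\ge a\kappa-\ep.
\end{equation}
In particular $\kappa<1/d$, so $\lambda=\min\{1-d\kappa,\,1/(d+1)\}$ is positive. Note that $d\max\{\kappa,\lambda\}+\lambda\le1$.

We apply Proposition \ref{prop:red} in blue with $\CJ=\{J:p(J)>1-\lambda\}$. Given the sets $J_v$, we define $\psi$ greedily, with values in the support of $p$. Consider a vertex $w\notin I$. An earlier neighbor $u\notin I$ forbids the values $j$ with $M_{\psi(u)j}=1$, which have total weight $\kappa$. A neighbor $v\in I$ forbids the values outside $J_v$, which have weight less than $\lambda$. There are at most $d$ earlier neighbors and at most one later neighbor in $I$. So the forbidden weight is less than $1$, and $\psi(w)$ can be chosen.

Hence $\int\pi\,d\mu\le\theta$, where $\pi(y)=\Pr(p(K_y)>1-\lambda)$. Also $h(y)=\mathbb E[1-p(K_y)]\ge\lambda(1-\pi(y))$.

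If $\lambda=1/(d+1)$, then $\theta\ge\int h\,d\mu\ge\lambda(1-\theta)$. This gives $\theta\ge1/(d+2)\ge1/(2d)$, a contradiction. Otherwise $\kappa=(1-\lambda)/d\ge\lambda$. We have $\int_{Z_B}h\,d\mu\ge\lambda(1-a-\theta)$, so \eqref{eq:h} and $a\ge1/2$ give
\[\theta+\ep\ge a\kappa+\lambda(1-a-\theta)\ge\frac\kappa2+\lambda\Big(\frac12-\theta\Big)=\frac1{2d}+\lambda\Big(\frac12-\frac1{2d}-\theta\Big)\ge\frac1{2d}.\]
This is again a contradiction.
\end{proof}

\section{Graphs of bounded degeneracy}\label{sec:deg}

We first show that dominating vertices use up degeneracy.

\begin{lemma}\label{lem:split}
Every $d$-degenerate graph has a layout with $|T|\le d$ in which each vertex outside $S$ has at most $d-|T|$ earlier neighbors outside $S$.
\end{lemma}

\begin{proof}
Fix an enumeration witnessing the degeneracy. Let $t$ be maximal such that, for some finite set, all but finitely many vertices have at least $t$ neighbors in that set. Then $0\le t\le d$. Choose a finite initial segment $S$ such that every vertex outside $S$ has at least $t$ neighbors in $S$, and hence at most $d-t$ earlier neighbors outside $S$.

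For each finite initial segment $F\supseteq S$, infinitely many vertices have at most $t$ neighbors in $F$, by maximality. So infinitely many vertices have the same neighborhood in $F$, and it is a $t$-subset of $S$. One such subset $T$ occurs for arbitrarily long $F$. Then $G-T$ is $0$-ruled, and we can choose $I$.
\end{proof}

\begin{proposition}\label{prop:main}
There is $d_0\ge2$ such that the following holds whenever $s,t\ge0$ and $d=s+t\ge d_0$. Let $G$ have a layout with $|T|=t$, $\chi(G[S\sm T])\le d+1$ and $\chi(G-S)\le s+1$. If $s=1$, assume also that each vertex outside $S$ has at most one earlier neighbor outside $S$. Then $\Rd(G)\ge2^{-d}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:deg} and Corollary \ref{cor:ruled}]
A $d$-degenerate graph is also $\max\{d,d_0\}$-degenerate. So the theorem follows from Lemma \ref{lem:split}, Proposition \ref{prop:main} and Example \ref{ex:known}. For the corollary, enumerate $T$ first, and take $S=T$ and $s=\max\{k,d_0\}$.
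\end{proof}

It remains to prove Proposition \ref{prop:main}. We use Conlon's inequality \cite[Lemma 8]{Con}, which states that for $t\geq2$ and $x_1,\dots,x_t\in[0,1]$,
\begin{equation}\label{eq:conlon}
\frac1t\sum_{i=1}^tx_i^t+\prod_{i=1}^t(1-x_i)\ge2^{1-t}.
\end{equation}
The plan is to show that in a counterexample $s$ is small and $W_R$ is close to $1/2$ on most of $Z\times Z_R$, and then to apply \eqref{eq:conlon}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Properly color $G-S$ with $0,\dots,s$. After shrinking $I$, we may assume that $I$ has color $0$. If $s=1$, then $G-S$ is a forest in which the earlier neighbor of a vertex is its parent. In this case we also arrange that all vertices of $I$ have the same depth modulo $3$. A vertex outside $S$ has at most one later neighbor in $I$, so it now has at most one neighbor in $I$.

Put $q=t+d+1$. Proposition \ref{prop:red} gives the following bounds for each color $c$ and almost every choice of points satisfying the stated conditions. All integrals are with respect to $d\mu(y)$.
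\begin{enumerate}[(A)]
\item If $\alpha,\beta\in Z_c$ and $W_c(\alpha,\beta)>0$, then $\theta\ge\int W_c(\alpha,y)^tW_c(y,\beta)$.
\item If $\alpha\in Z_c$, $(\beta_0,\dots,\beta_s)$ is a $c$-clique, and all $W_c(\alpha,\beta_j)>0$, then
\[\theta\ge\int W_c(\alpha,y)^t\prod_{j=1}^sW_c(y,\beta_j).\]
\item If $(\alpha_1,\dots,\alpha_q)$ and $(\beta_0,\dots,\beta_s)$ are $c$-cliques and all $W_c(\alpha_i,\beta_j)>0$, then
\[\theta\ge\int\prod_{i=1}^tW_c(\alpha_i,y)\prod_{j=1}^sW_c(y,\beta_j).\]
\item If $s=0$ and $\alpha\in Z_c$, then $\theta\ge\int W_c(\alpha,y)^t$.
\item If $s=1$, $\alpha,\beta_0,\beta_1\in Z_c$, $(\beta_0,\beta_1)$ is a $c$-clique, and both $W_c(\alpha,\beta_j)>0$, then
\[\theta\ge\int W_c(\alpha,y)^t\big(1-W_{\bar c}(y,\beta_0)W_{\bar c}(y,\beta_1)\big).\]
\end{enumerate}
To see this, identify points with their indices. In (C), send $T$ bijectively to $\alpha_1,\dots,\alpha_t$, and send $S\sm T$ to the other $\alpha_i$ by a proper coloring. In the other cases send $S$ to $\alpha$. In (A), send the remaining vertices to $\beta$ and take $\CJ=\{\{\beta\}\}$. In (B) and (C), send the color class $j$ of $G-S$ to $\beta_j$ and take $\CJ=\{\{\beta_1,\dots,\beta_s\}\}$. In (D), send everything to $\alpha$ and take $\CJ=\{\emptyset\}$. In (E), take $\CJ=\{\{\beta_0\},\{\beta_1\}\}$, send the neighbors of $v\in I$ outside $T$ to the point of $J_v$, and send the remaining vertices to $\beta_0$.

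After deleting a null set from $Z$, we may assume that (A), (B), (D) and (E) hold for every $\alpha$ and almost every choice of the other points.

Suppose that $\theta<2^{-d}$. All asymptotic notation refers to $d\to\infty$ and is uniform in everything else. Put $\eta=d^{-3}$. We record one consequence of (B) and (C).

\medskip\noindent
$(*)$ \emph{Suppose that $\mu(Q)>0$ and $W_c\ge p>0$ on all but an $\eta$ fraction of $Q^2$. Then $\theta\ge p^d\mu(Q)/2$. If moreover $\alpha\in Z_c$ and $W_c(\alpha,\cdot)\ge p'>0$ on $Q$, then $\theta\ge(p')^tp^s\mu(Q)/2$.}

\medskip\noindent
Indeed, choose the $2d+3$ points $\alpha_i,\beta_j,y$ at random from $Q$. With probability at least $1/2$, all ordered pairs of them have $W_c\ge p$. Now average (C) or (B).

\medskip\noindent
\textbf{Step 1.} \emph{For $\alpha\in Z_c$ and $0<p\le1$, the set $Q=\{y\in Z_c:W_c(\alpha,y)\ge p\}$ satisfies}
\begin{equation}\label{eq:heavy}
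\mu(Q)\le2(2/3)^d+4d^32^{-d}p^{-t}.
\end{equation}

Assume $\mu(Q)>0$. If $W_{\bar c}\ge3/4$ on all but an $\eta$ fraction of $Q^2$, then $(*)$ gives $\mu(Q)\le2(2/3)^d$. Otherwise the average of $W_c$ on $Q^2$ is at least $\eta/4$. Averaging (A) over $\beta\in Q$ then gives $\theta\ge p^t\eta\mu(Q)/4$.

\medskip\noindent
\textbf{Step 2.} \emph{We have $s\le7\log_2d$.}

Otherwise take $p=1/2-1/d$, so that $p^{-t}\le8\cdot2^t$ and the right side of \eqref{eq:heavy} is at most $\eta/2$. Then $W_B\ge1/2+1/d$ on all but an $\eta$ fraction of $Z_R^2$. By $(*)$, $\theta\ge2^{-d}(1+2/d)^d/4>2^{-d}$, a contradiction.

\medskip\noindent
\textbf{Step 3.} \emph{Put $\ep=d^{-1/2}$ and $\sigma=e^{-\sqrt d}$. For every $c$ and every $\alpha\in Z_c$, we have $W_{\bar c}(\alpha,y)>1/2-\ep$ for all $y\in Z_c\cup Z_R$ outside a set of measure $2d^3\sigma$.}

By Step 2, $(1+2\ep)^t=e^{(2-o(1))\sqrt d}$. So \eqref{eq:heavy} with $p=1/2+\ep$ shows that the exceptional points of $Z_c$ have measure at most $\sigma$. It remains to consider $\alpha\in Z_B$ and $Q=\{y\in Z_R:W_B(\alpha,y)\ge1/2+\ep\}$. If $\mu(Q)>d^3\sigma$, then by what we just proved, $W_B>1/2-\ep$ on all but an $\eta$ fraction of $Q^2$. Now $(*)$ gives $\theta\ge(1/2+\ep)^t(1/2-\ep)^s\sigma/2>2^{-d}$, a contradiction.

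\medskip
We can now finish the case $s=0$. By Step 3, random points $\alpha_1,\dots,\alpha_q,\beta_0\in Z_R$ form a blue clique with positive probability. Apply (C) in blue, and (D) in red to each of $\alpha_1,\dots,\alpha_t$. Integrating \eqref{eq:conlon} with $x_i=W_R(\alpha_i,y)$ gives $2\theta\ge2^{1-d}$, a contradiction. So assume $s\ge1$.

\medskip\noindent
\textbf{Step 4.} \emph{Put $\delta_R=d^{-1/5}$ and $\delta_B=d^{-1/10}$. If $\mu(Z_c)\ge1/d$, then $W_{\bar c}\le1/2+\delta_c$ on all but a $2\delta_c$ fraction of $Z_c\times Z_R$.}

We treat $c=R$ first and then $c=B$. In both cases $W_{\bar c}\ge1/3$ on all but an $o(\delta_c/s^2)$ fraction of $Z_R^2$. For $c=R$ this follows from Step 3, and for $c=B$ it follows from the case $c=R$.

Suppose that the statement fails. Then at least a $\delta_c$ fraction of the points $y\in Z_R$ satisfy $W_{\bar c}(\alpha,y)>1/2+\delta_c$ for at least a $\delta_c$ fraction of the points $\alpha\in Z_c$. Choose $\alpha_1,\dots,\alpha_q\in Z_c$ and $y,\beta_0,\dots,\beta_s\in Z_R$ at random. Since $\delta_ct\to\infty$, with probability at least $\delta_c/2$ there are at least $\delta_ct/2$ indices $i\le t$ with $W_{\bar c}(\alpha_i,y)>1/2+\delta_c$. With probability $1-o(\delta_c)$, both of the following also hold:
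\begin{itemize}
\item $W_{\bar c}>1/2-\ep$ on all pairs $(\alpha_i,\alpha_{i'})$, $(\alpha_i,\beta_j)$ and $(\alpha_i,y)$, where $i\ne i'$;
\item $W_{\bar c}\ge1/3$ on all pairs $(\beta_j,\beta_{j'})$ and $(y,\beta_j)$, where $j\neq j'$.
\end{itemize}
Averaging (C) in color $\bar c$ gives
\[\theta\ge\frac{\delta_c}8\Big(\frac12-\ep\Big)^t(1+2\delta_c)^{\delta_ct/2}\,3^{-s}\ge2^{-d}\exp\big((1-o(1))\delta_c^2d-O(\sqrt d)\big).\]
Since $\delta_c^2d\ge d^{3/5}$, this exceeds $2^{-d}$, a contradiction.

\medskip\noindent
\textbf{Step 5.} Put $\delta=d^{-1/10}$, and call $(x,\beta)\in Z\times Z_R$ \emph{balanced} if $|W_R(x,\beta)-1/2|\le\delta$. By Steps 3 and 4, the unbalanced pairs have measure $O(\delta)$; this also holds when $\mu(Z_B)<1/d$. Let $Y$ be the set of $x\in Z$ such that $(x,\beta)$ is balanced for all but a $\sqrt\delta$ fraction of $\beta\in Z_R$. Then $\mu(Y)=1-o(1)$.

By Step 3 we can fix a blue clique $(\alpha_1,\dots,\alpha_q)$ in $Y\cap Z_R$ for which (C) holds for almost every choice of the $\beta_j$. Choose $\beta_0,\dots,\beta_s\in Z_R$ at random, and recall that $s=O(\log d)$. For each fixed $y\in Y$ and $i\le t$, the following all hold with probability $1-o(1)$:
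\begin{itemize}
\item $(\beta_0,\dots,\beta_s)$ is both a red clique and a blue clique;
\item $W_B(\alpha_{i'},\beta_j)>0$ for all $i'$ and $j$ (by Step 3);
\item the pairs $(\alpha_i,\beta_j)$ and $(y,\beta_j)$ are balanced for all $j$.
\end{itemize}
Since $(1/2-\delta)^s=(1-o(1))2^{-s}$, averaging (C) in blue gives
\[\theta\ge(1-o(1))\,2^{-s}\int_Y\prod_{i=1}^tW_B(\alpha_i,y).\]
In red, we average (A) if $s\ge2$ and (E) if $s=1$. The factor involving the $\beta_j$ is $1/2-o(1)$ in the first case and $3/4-o(1)$ in the second. Both $1/2$ (for $s\ge2$) and $3/4$ (for $s=1$) are at least $\frac32\cdot2^{-s}$. So for each $i\le t$,
\[\theta\ge(1-o(1))\,\frac32\cdot2^{-s}\int_YW_R(\alpha_i,y)^t.\]
Integrating \eqref{eq:conlon} over $Y$ now yields
\[\Big(1+\frac23\Big)\theta\ge(1-o(1))\,2^{-s}2^{1-t}.\]
Hence $\theta\ge(6/5-o(1))2^{-d}$, which is the final contradiction.
\end{proof}

\section{Conclusion and open problems}

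\subsection{Small degeneracy}

The bound $\Rd(G)\ge2^{-d}$ for $d$-degenerate graphs is now known when $d=1$, when $d\ge d_0$, and, by Theorem \ref{thm:deg0}, for all $d$ when $G$ is $0$-ruled. Our proof of the general case loses polynomial factors in $d$, and so does not reach small values.

\begin{problem}
Does every infinite $d$-degenerate graph satisfy $\Rd(G)\ge2^{-d}$, for every $d\ge 1$?
\end{problem}

\subsection{More colors}

Theorems \ref{thm:chi}, \ref{thm:deg0} and \ref{thm:deg} have no analogue for $r\ge3$ colors, since then $\Rd_r(G)=0$ for every connected graph with all degrees infinite \cite[Example 2.3]{CDM}. We do not claim that Theorem \ref{thm:lf}(ii) is sharp, but exponential decay in $k$ is unavoidable. Let $m$ be the largest order of a complete graph with an $(r-1)$-coloring containing no monochromatic $K_k$. Blow up this coloring on the residue classes modulo $m$, and use the last color inside the classes. The graph $L_k$ is connected and contains $K_k$, so $\Rd_r(L_k)\le1/m$.

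\begin{problem}
For fixed $r\ge3$, determine the exponential rate at which the best constant in Theorem \ref{thm:lf}(ii) decays with $k$.
\end{problem}

\end{document}
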